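# Overcoming noise of unknown duration in quantum teleportation with logarithmically many photons

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Correlations between a qubit and its environment can be arranged so that dephasing restores a teleported state. The existing protocol of this kind must be tuned to the exact duration of the noise. In this Article, we remove that requirement. If the duration is uncertain by $M$ coherence times, about $\log_2 M$ hybrid-entangled photons per arm give deterministic teleportation with any fixed error, without frequency correlations or any access of the receivers to the environment. The existing method needs a number of photons proportional to $M$, even when combined with an arbitrary error-correcting code. For independent Gaussian spectra and one noisy arm, we prove that the minimum over all initial system-environment correlations is $\log_2M+\frac12\log_2\log_2M+O(1)$. We also determine the leading-order cost for two noisy arms and several qubits. The work is theoretical.

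## 1. INTRODUCTION

Quantum teleportation (*1*) is only as reliable as the entanglement that survives distribution, and many remedies for dephasing have been developed. Nonlocal memory effects restore the fidelity when photon frequencies are anticorrelated and interaction times are matched (*2, 3*). Decoherence-free subspaces apply when several qubits acquire the same phase (*4*). A second teleportation step can undo dephasing probabilistically (*5*). A recent scheme eliminates Alice's noise by postselection, while using prior knowledge of Bob's noise to time the measurement (*6*).

Liu *et al.* (*7*) studied photons in birefringent media, with polarization as the open system and frequency as the environment. They imprinted on each photon a phase function that the medium later cancels. This gives unit fidelity in theory for any spectrum, although the resource polarizations are essentially unentangled at the Bell-state measurement (BSM). The duration of the dephasing must, however, be known in advance, and they left the case of unknown duration open.

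In this Article, we solve that case. Several photons are sent through each medium, in a superposition of two polarization strings that acquire almost the same phase. The choice of strings is correlated with the frequencies, and a fixed polarization measurement tells the receiver which choice was made. Each extra photon nearly doubles the tolerable uncertainty. We prove that this growth is optimal and that phase functions alone cannot approach it.

Several ingredients have precedents. Superpositions of nearly degenerate strings protect distributed sensors (*8*), and codes with exponentially reduced overhead exist for dephasing by a common fluctuator (*9*). Both use known couplings. Our couplings are the frequencies, which are random and unavailable to the decoder. Close subset sums are the subject of number partitioning (*10*), which has also been linked to spin couplings (*11*). Coding with information available only to the sender goes back to (*12*), has a quantum version (*13*), and is known to lose efficiency when the interference is uncertain (*14*). To our knowledge, the protocol and the photon costs obtained here are new.

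## 2. RESULTS

**Theoretical Description:**

A source sends $N_a$ photons to Alice and $N_b$ to Bob. In arm $j=a,b$, let $\omega_j$ be the vector of angular frequencies. We label polarizations by bit strings $z$, with 1 for horizontal and 0 for vertical. All photons of an arm cross the same medium. Up to a polarization-independent phase, the Hamiltonian of (*7*) gives

$$U_j(\tau_j)|z\rangle|\omega_j\rangle=e^{i\tau_j\,\omega_j\cdot z}|z\rangle|\omega_j\rangle, \tag{1}$$

where the delay $\tau_j=\Delta n_jT_j$ is the birefringence times the duration. The parties know only that

$$|\tau_j-\tau_j^0|\le L. \tag{2}$$

Reference (*7*) treats $L=0$. The choice $\tau_j^0=L$ describes a delay for which only an upper bound is known.

The joint density $p(\omega)=|g(\omega)|^2$ of $\omega=(\omega_a,\omega_b)$ is prescribed, but the source may correlate polarization with frequency in any way. If $\rho_\omega$ is the polarization state conditioned on $\omega$, Alice and Bob receive

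$$\rho(\tau_a,\tau_b)=\mathbb E\big[U_\omega\rho_\omega U_\omega^\dagger\big]. \tag{3}$$

Here $U_\omega$ is the evolution (1) of both arms at fixed $\omega$, and $\mathbb E$ averages over $p$.

They teleport $k$ qubits using local polarization operations and classical communication, without postselection. We take $k=1$ unless stated otherwise. The entanglement fidelity of any such procedure has the form

$$F=\operatorname{tr}[\Pi\rho],\qquad 0\le\Pi\le\mathbb 1,\qquad \operatorname{tr}[\Pi\rho_{\rm sep}]\le2^{-k} \tag{4}$$

for every separable $\rho_{\rm sep}$. The last inequality holds because a separable resource leaves Bob's output unentangled with a reference for the input. For one qubit, the average state fidelity is $(2F+1)/3$ (*15*), so $F=1/2$ is the classical limit. A protocol has *error* $\varepsilon$ if $F\ge1-\varepsilon$ for all delays satisfying (2). Throughout, $0<\varepsilon<1/2$ and logarithms are binary.

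Our protocol uses $N$ photons per arm. For each arm, the parties fix a *pairing* $P_j$, meaning a collection of disjoint pairs $(z,z')$ of $N$-bit strings. For each $\omega_j$, let $(z_j,z_j')\in P_j$ minimize the modulus of the detuning

$$\delta_j=\omega_j\cdot(z_j-z_j'), \tag{5}$$

with ties broken in a fixed order. The source prepares the hybrid-entangled state

$$|\Psi\rangle=U_a(-\tau_a^0)U_b(-\tau_b^0)\int d\omega\,g(\omega)\,\frac{|z_az_b\rangle+|z_a'z_b'\rangle}{\sqrt2}\,|\omega\rangle. \tag{6}$$

The two unitaries are the linear phase functions of (*7*). The new element is that the strings depend on $\omega$.

After the noise, each receiver measures the projectors $|z\rangle\langle z|+|z'\rangle\langle z'|$ of the pairing and relabels the pair found as $|0\rangle,|1\rangle$. The projectors are orthogonal because the pairs are disjoint. At fixed $\omega$ the outcome is certain, and the shared state becomes

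$$\frac{e^{i\gamma}|00\rangle+|11\rangle}{\sqrt2},\qquad \gamma=\sum_j(\tau_j-\tau_j^0)\delta_j .$$

Alice performs the BSM, and Bob applies the usual Pauli correction after his own measurement. For each of the four outcomes, he obtains the input with a relative phase $\pm\gamma$. Hence

$$1-F=\mathbb E\sin^2\frac\gamma2\le\frac{L^2}{2}\big(\mathbb E\delta_a^2+\mathbb E\delta_b^2\big). \tag{7}$$

It remains to find a single pairing that makes the detuning small on average. Define the sample variance of an arm's frequencies by $s^2=\sum_l(\omega_l-\bar\omega)^2/(N-1)$, where $l$ labels its photons and $\bar\omega$ is their sample mean. Suppose that $\mathbb Es^2\le\sigma^2$ in both arms. For independent photons with a common spectrum, $\sigma$ can be taken as the root-mean-square bandwidth. We measure the uncertainty by $M=\sigma L$.

**Result 1.** *For every such joint spectrum and every $N\ge3$, there are pairings, independent of $L$ and $\tau_j^0$, for which*

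$$1-F\le\left(\frac{100\,NM}{2^N}\right)^2 \tag{8}$$

*at all delays satisfying (2).*

The proof is in Materials and Methods. At fixed error, $\log M+\log\log M+O(1)$ photons per arm therefore suffice.

The hidden nonlocality of (*7*) is retained for long nominal delays. Suppose that Alice measures before Bob's photons enter their medium. Every nonzero off-diagonal element of the polarization state is then, up to complex conjugation,

$$\frac12\int_\Omega d\omega\,p(\omega)\,e^{i(\tau_a-\tau_a^0)\omega_a\cdot(z_a-z_a')-i\tau_b^0\omega_b\cdot(z_b-z_b')},$$

where $\Omega$ is the set of frequencies selecting those pairs. By the Riemann-Lebesgue lemma, these elements vanish as $\tau_b^0\to\infty$, uniformly in $\tau_a$. The resource entering the BSM thus approaches a separable state, while (8) continues to hold.

**Optimal Photon Numbers:**

From here on, all frequencies are independent Gaussians with a common mean and variance $\sigma^2$. Define

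$$D_k(\varepsilon)=(1-\varepsilon)\log\frac{1-\varepsilon}{2^{-k}}+\varepsilon\log\frac{\varepsilon}{1-2^{-k}}. \tag{9}$$

This quantity is positive and tends to $k$ as $\varepsilon\to0$.

We first bound a generous extension of the method of (*7*). The source prepares any frequency-independent polarization state, including any code state. It then applies an arbitrary phase function $\theta_l(\omega_l)$ between the two polarizations of each photon.

**Result 2.** *Any such protocol with error $\varepsilon$ requires*

$$N_b\ge\frac{2}{\sqrt\pi}D_1(\varepsilon)\,M. \tag{10}$$

*This holds even if Alice's arm is noiseless and the delays are revealed after distribution.*

The gap between (8) and (10) is exponential. As an illustration, the fiber in (*7*) has a path difference of about 540 wavelengths per meter. Take a Gaussian spectrum at 780 nm with a full width at half maximum of 3 nm, and an ideal fiber of unknown length up to 2 km. Then $M\approx5.5\times10^3$. For $\varepsilon=0.01$, Eq. (10) demands more than 5000 photons, whereas Eq. (8) shows that 28 per arm suffice.

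We next allow all initial correlations. Let Alice hold one noiseless qubit, and let $N^*(M,\varepsilon)$ be the least number of photons in Bob's arm with which error $\varepsilon$ is attainable.

**Result 3.** *For every fixed $\varepsilon$, as $M\to\infty$,*

$$N^*(M,\varepsilon)=\log M+\tfrac12\log\log M+O(1), \tag{11}$$

*where the bounded term depends only on $\varepsilon$. States of the form (6) attain this value. Moreover, with $\eta=2^N/(M\sqrt N)$, every $N$-photon protocol satisfies*

$$\min_{\tau_b}F\le\tfrac12+4\sqrt\eta+3\eta. \tag{12}$$

A bounded number of additional photons thus takes the best worst-case fidelity from nearly classical to nearly perfect.

With two noisy arms, photons in one arm could carry information about frequencies in the other. One could also encode several qubits jointly. Neither option lowers the leading cost at small error.

**Result 4.** *Teleporting $k$ qubits through two noisy arms with error $\varepsilon$ requires*

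$$N_a+N_b\ge(2-o(1))\,D_k(\varepsilon)\log M \tag{13}$$

*as $M\to\infty$, even if the delays are revealed after distribution. The $o(1)$ term depends only on $M$. For fixed $k$ and $\varepsilon$, a total of $(2+o(1))k\log M$ photons suffices without revealing them.*

Results 2 to 4 are proved in the Supplementary Materials.

## 3. DISCUSSION

We have shown that initial system-environment correlations can overcome dephasing whose duration is known only to lie in an arbitrarily wide interval. The cost is logarithmic in the width of the interval, and this dependence is optimal. An explicit variant in Materials and Methods also tolerates unknown dispersion, which limited the modeling of the fiber in (*7*).

Equation (3) involves only the frequency-diagonal blocks of the initial state. Removing the coherence between frequencies in (6) therefore leaves all fidelities unchanged. What the protocol needs is an entangled polarization state that depends jointly on several frequencies.

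The scheme is more demanding than the experiment of (*7*), since it needs multiphoton gates and fine spectral resolution at the source. We assumed known birefringence axes, a common delay within each arm, and no loss. The lower bounds treat frequency as an environment inaccessible to the receivers, so they do not cover time-bin methods such as (*16*). The pairings behind Results 1 and 3 come from probabilistic arguments, and the explicit variant uses about twice as many photons. Explicit optimal pairings and media with unknown axes remain open problems.

## MATERIALS AND METHODS

**Construction of the Pairing:**

We prove Result 1 by treating each arm separately. Consider the strings of Hamming weight $w=\lfloor N/2\rfloor$. Their number satisfies

$$K=\binom Nw\ge\frac{2^N}{\sqrt{2N+2}},\qquad K\ge3 .$$

Pair them uniformly at random. If $K$ is odd, include a dummy element and discard its pair.

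Fix $\omega$. Over these strings, $\omega\cdot z$ has variance $w(N-w)s^2/N\le Ns^2/4$. If $s=0$, then $\delta=0$. Otherwise, put $A=\sqrt N s$ and call a string *central* if $\omega\cdot z$ lies within $A$ of its mean. By Chebyshev's inequality, at least $3K/4$ strings are central. Since $3K/4>K/4+1$, some pair has two central members, so $|\delta|\le2A$ always.

For $0<x\le2A$, divide the central interval into $B=\lceil2A/x\rceil\le4A/x$ bins of width at most $x$. Reveal the pairing one pair at a time, in steps $t=0,\dots,\lceil3K/8\rceil-1$. Before step $t$, at least $3K/4-2t>0$ central strings are unrevealed. Choose one from the bin containing the most of them. Its partner is uniform among at most $K$ remaining elements. Conditioned on all earlier steps, the partner lies in the same bin with probability at least

$$\frac1K\left(\frac{3K/4-2t}{B}-1\right).$$

Any such coincidence implies $|\delta|\le x$. There are at most $2K/3$ steps, and $\sum_t(3K/4-2t)\ge9K^2/64$. Using $1-y\le e^{-y}$, we obtain

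$$\Pr(|\delta|>x)\le\exp\left(\frac23-\frac{9Kx}{256A}\right). \tag{14}$$

Integrating against $2x\,dx$ bounds the mean of $\delta^2$ over pairings by $2e^{2/3}(256/9)^2Ns^2/K^2$. Now average over $\omega$. At least one fixed pairing does as well as the mean over pairings. Since $2N+2\le8N/3$, it satisfies

$$\mathbb E\delta^2\le\frac{16}{3}e^{2/3}\left(\frac{256}{9}\right)^2\frac{N^2\sigma^2}{4^N}\le10^4\,\frac{N^2\sigma^2}{4^N}.$$

Substitution into (7) proves (8).

**Explicit Pairing and Unknown Dispersion:**

Let the phase between the two polarizations of a photon be

$$\varphi_0(\omega)+\sum_{r=1}^Rc_r\varphi_r(\omega),$$

with known functions and unknown coefficients $|c_r|\le1$. Suppose that, on the support of the spectrum, $\varphi_r$ takes values in an interval of length $M_r\ge1$. Choose an even $n$ such that

$$\binom n{n/2}>\prod_{r=1}^R\left\lceil\frac{nRM_r}{2\sqrt\varepsilon}\right\rceil. \tag{15}$$

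For $n$-bit strings of weight $n/2$, the vectors $\big(\sum_lz_l\varphi_r(\omega_l)\big)_{r=1}^R$ lie in a box with sides $nM_r/2$. Cut it into cells with sides at most $\sqrt\varepsilon/R$. By (15) and the pigeonhole principle, two distinct strings $z,z'$ share a cell.

Append to both strings $n$ further photons in the basis state $y=z\oplus z'$. These add no relative phase. The resulting pair belongs to the fixed pairing

$$(z,y)\leftrightarrow(z\oplus y,y),\qquad y\ne0.$$

The receiver measures $y$ and takes the first data photon marked by $y$ as the qubit. Controlled-NOT gates from this photon to the other marked photons complete the decoding.

Phase functions at the source cancel $\varphi_0$. Each arm then contributes at most $\sqrt\varepsilon$ to $|\gamma|$, so the error is at most $\varepsilon$ at every frequency vector. For fixed $R$ and $\varepsilon$, this uses $2n=(2+o(1))\sum_r\log M_r$ photons per arm.

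**State Preparation:**

For a bounded spectrum, single-photon phase functions are the only frequency-dependent operations needed. A phase function with values $0$ and $\pi$, placed between two Hadamard gates, flips the polarization according to a chosen binary digit of the frequency. The source copies that digit to an ancilla and repeats the flip to reset the photon. In this way it records every frequency to an accuracy $\xi$ without changing $p$.

A frequency-independent circuit then selects the pairs and prepares their superposition, and the linear phase functions are applied last. Rounding changes each candidate detuning by at most $N\xi$, so the selected $|\delta_j|$ exceeds the minimum by at most $2N\xi$. The ancillas stay at the source and, by (3), may be discarded.

# Supplementary Materials

**Section S1. On the limits of phase functions.**

Let $D$ denote relative entropy. If $\operatorname{tr}[\Pi\rho]\ge1-\varepsilon$, then (4) and the monotonicity of $D$ under the measurement $\{\Pi,\mathbb 1-\Pi\}$ give

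$$D(\rho\|\rho_{\rm sep})\ge D_k(\varepsilon) \tag{S1}$$

for every separable $\rho_{\rm sep}$. This remains true if $\Pi$ depends on the delays. Note also that any state diagonal in Bob's strings is separable.

In the setting of Result 2, fix Alice's delay and average over her frequencies. Bob's photons then pass through independent dephasing channels with decoherence functions

$$\Lambda_l(\tau)=\int d\omega\,p_1(\omega)\,e^{i\theta_l(\omega)+i\tau\omega},$$

where $p_1$ is the single-photon Gaussian density. Whatever the phase function, Parseval's identity gives

$$\int d\tau\,|\Lambda_l(\tau)|^2=2\pi\int d\omega\,p_1(\omega)^2=\frac{\sqrt\pi}{\sigma}.$$

Some delay in the window (2) therefore has $\sum_l|\Lambda_l|^2\le\sqrt\pi N_b/(2M)$.

At this delay, channel $l$ is a fixed phase rotation followed by a phase flip with probability $q_l=(1-|\Lambda_l|)/2$. Replacing every $q_l$ by $1/2$ produces a state $\rho_{\rm sep}$ diagonal in Bob's strings. Both states arise from distributions of flips through the same map. Monotonicity of $D$ and the binary entropy inequality $h(q)\ge4q(1-q)$ give

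$$D(\rho\|\rho_{\rm sep})\le\sum_l[1-h(q_l)]\le\sum_l|\Lambda_l|^2\le\frac{\sqrt\pi N_b}{2M}.$$

Together with (S1), this proves Result 2.

**Section S2. On the photon threshold for one noisy arm.**

We write $\omega=\omega_b$. For $v\in\{0,\pm1\}^N$, let $|v|$ be the number of nonzero entries.

*Necessity.* Decompose $\Pi=\sum_v\Pi_v$, where $\Pi_v$ retains the matrix elements whose Bob strings satisfy $z-z'=v$. Each $\Pi_v$ is a Fourier coefficient of $\Pi$ under conjugation by local phase rotations, so its operator norm is at most 1. The components are orthogonal in the Hilbert-Schmidt inner product, and

$$\sum_v\|\Pi_v\|_2^2=\operatorname{tr}\Pi^2\le2^{N+1}.$$

Average $F$ over the symmetric triangular density on the window (2). With $\chi(x)=[\sin(Lx/2)/(Lx/2)]^2$, this gives

$$\min_{\tau_b}F\le\mathbb E\sum_v\chi(\omega\cdot v)\,e^{-i\tau_b^0\omega\cdot v}\operatorname{tr}[\Pi_v\rho_\omega]. \tag{S2}$$

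For $v\ne0$, the density of $\omega\cdot v$ is at most $1/(\sigma\sqrt{2\pi|v|})$. Since $0\le\chi\le1$ and $\int\chi=2\pi/L$,

$$\mathbb E\,\chi(\omega\cdot v)^2\le\mathbb E\,\chi(\omega\cdot v)\le\frac1M\sqrt{\frac{2\pi}{|v|}}. \tag{S3}$$

We split the sum in (S2) into three parts.

1. The term $v=0$ is the fidelity of a state dephased in Bob's strings, so it is at most $1/2$.
2. The number of vectors with $0<|v|\le N/10$ is at most $2^{N[h(0.1)+0.1]}\le2^{0.6N}\le2^N/\sqrt N$. By (S3), they contribute at most $\sqrt{2\pi}\,\eta\le3\eta$.
3. For the remaining vectors, use $\|\rho_\omega\|_2\le1$ and the Cauchy-Schwarz and Jensen inequalities. Their contribution is at most

$$\Big(\sum_{|v|>N/10}\mathbb E\,\chi(\omega\cdot v)^2\,\|\Pi_v\|_2^2\Big)^{1/2}\le\big(2\sqrt{20\pi}\,\eta\big)^{1/2}\le4\sqrt\eta .$$

This proves (12). Error $\varepsilon<1/2$ forces $\eta$ above a positive constant. Hence $N-\frac12\log N\ge\log M-O(1)$, which gives the lower bound in (11).

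*Sufficiency.* We use the second-moment method, as in random number partitioning (*10*). Fix $\kappa>0$ and set $x=\kappa\sigma\sqrt N\,2^{-N}$. Asymptotic notation in this argument refers to $N\to\infty$ at fixed $\kappa$.

For each weight $w$ with $|w-N/2|\le\sqrt N$, independently pair the strings of that weight at random, as in Materials and Methods. These weights cover at least $3/4$ of all strings, so there are at least $(3/8-o(1))2^N$ pairs. By Stirling's formula, each weight class has size at least a constant times $2^N/\sqrt N$.

Call an unordered pair $e=\{z,z'\}$ within one of these classes a *candidate*, and put $v=z-z'$, with either sign. If the class has $K'$ elements including any dummy, $e$ is selected with probability

$$\mu(e)=\frac1{K'-1}=O(\sqrt N\,2^{-N}).$$

Two disjoint candidates in one class are both selected with probability $1/[(K'-1)(K'-3)]$. Thus any two distinct candidates are both selected with probability at most $(1+o(1))\mu(e)\mu(e')=O(N4^{-N})$.

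Because $z$ and $z'$ have equal weight, $\omega\cdot v$ is a centered Gaussian. Uniformly in $e$,

$$q(e):=\Pr(|\omega\cdot v|\le x)=(1+o(1))\frac{2x}{\sigma\sqrt{2\pi|v|}}.$$

Let $Y$ count the selected pairs with $|\omega\cdot v|\le x$, and let $\langle\cdot\rangle$ average over both the pairing and $\omega$. Since $|v|\le N$, for large $N$ we have

$$\langle Y\rangle=\sum_e\mu(e)q(e)\ge\left(\frac{3}{4\sqrt{2\pi}}-o(1)\right)\kappa\ge\frac\kappa4 .$$

To bound $\langle Y(Y-1)\rangle$, consider distinct candidates $e,e'$ with differences $v,v'$. There are three cases.

1. Suppose $v'=\pm v$. At most $2\cdot6^N$ quadruples of strings have this property, and $q(e)=O(\sqrt N2^{-N})$. The total contribution is $O(N^{3/2}(3/4)^N)=o(1)$.
2. Suppose $|v|,|v'|\ge N/4$ and $|v\cdot v'|\le N^{2/3}$. The two Gaussians have correlation $O(N^{-1/3})$. Both lie in $[-x,x]$ with probability at most $(1+o(1))q(e)q(e')$. The total contribution is at most $(1+o(1))\langle Y\rangle^2$.
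3. In all other cases, the Gram determinant $|v||v'|-(v\cdot v')^2$ is a positive integer. Both Gaussians then lie in $[-x,x]$ with probability at most $4x^2/(2\pi\sigma^2)=O(N4^{-N})$. Hoeffding's inequality, applied to four uniform strings, bounds the number of these quadruples by $16^N(2e^{-N/8}+2e^{-N^{1/3}/2})$. The total contribution is $o(1)$.

Chebyshev's inequality now gives $\Pr(Y=0)\le4/\kappa+o(1)$. Some fixed pairing therefore has $\Pr(|\delta_b|>x)\le4/\kappa+o(1)$. Use it in (6), with Alice's qubit in place of her strings and no phase on her side. Since $Lx=\kappa/\eta$,

$$1-F\le\frac{\kappa^2}{4\eta^2}+\frac4\kappa+o(1).$$

Choose $\kappa=16/\varepsilon$ and the least $N$ with $\eta\ge\kappa/\sqrt\varepsilon$. The error is at most $\varepsilon$ for large $M$, and $N=\log M+\frac12\log\log M+O(1)$. This completes the proof of Result 3.

**Section S3. On two noisy arms and several qubits.**

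The lower bound rests on one observation: each doubling of the delay exposes another binary digit of the frequencies, and the photons must carry information about every such digit. Competing demands on a sender with side information also underlie the classical bounds of (*14*).

Absorb the nominal evolution $U_j(\tau_j^0)$ into $\rho_\omega$. For large $M$, define

$$t_i=\frac{2^{i-1}\log M}{\sigma},\qquad m=\left\lfloor\log\frac{M}{\log M}\right\rfloor+1 .$$

Then $t_i\le L$ for $1\le i\le m$. Consider the delays $(\tau_a^0,\tau_b^0+t_i)$.

Let $\Theta_i=t_i\omega_b \bmod 2\pi$, taken componentwise in $[0,2\pi)$. Then $\Theta_{i+1}$ is a function of $\Theta_i$, and

$$\Theta_i=\tfrac12\Theta_{i+1}+\pi\beta_i$$

for a bit string $\beta_i$. Put $\rho_i=\mathbb E[\rho_\omega|\Theta_i]$, so that $\rho_{i+1}=\mathbb E[\rho_i|\Theta_{i+1}]$. The received state is

$$\mathbb E\big[Z^{\beta_i}V\rho_iV^\dagger Z^{\beta_i}\big],$$

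where $Z^\beta$ applies phase flips to the photons marked by $\beta$, and the diagonal unitary $V$ depends only on $\Theta_{i+1}$.

At fixed $\Theta_{i+1}$, compare the two classical-quantum states

$$\sum_\beta\Pr(\beta|\Theta_{i+1})\,|\beta\rangle\langle\beta|\otimes\rho_i
\qquad\text{and}\qquad
2^{-N_b}\sum_\beta|\beta\rangle\langle\beta|\otimes\rho_{i+1},$$

where $\rho_i$ is evaluated at $\Theta_i=\frac12\Theta_{i+1}+\pi\beta$. Apply $Z^\beta V$, discard $\beta$, and average over $\Theta_{i+1}$. The first state becomes the received state. The second becomes diagonal in Bob's strings and hence separable. By (S1), monotonicity, and joint convexity of $D$,

$$D_k(\varepsilon)\le N_b(u_i-u_{i+1})+\mathbb ES(\rho_{i+1})-\mathbb ES(\rho_i). \tag{S4}$$

Here $S$ is the von Neumann entropy, and $u_i\ge0$ is the relative entropy of one component of $\Theta_i$ with respect to the uniform phase distribution. The first term is the mean relative entropy of $\Pr(\beta|\Theta_{i+1})$ with respect to uniform bits, by the chain rule and independence of the frequencies.

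Summing (S4) over $i=1,\dots,m$ and using concavity of $S$ gives

$$mD_k(\varepsilon)\le N_bu_1+I(\omega_b{:}\mathcal S), \tag{S5}$$

where $I(\omega_b{:}\mathcal S)=S(\mathbb E\rho_\omega)-\mathbb ES(\mathbb E[\rho_\omega|\omega_b])$ is the Holevo information that the polarization $\mathcal S$ of all photons holds about $\omega_b$. Jensen's inequality and the Fourier series of the wrapped Gaussian give

$$u_1\le\log\Big(1+2\sum_{n\ge1}e^{-n^2(\log M)^2}\Big)=o(1).$$

The same argument applies to Alice's arm. Since $\omega_a$ and $\omega_b$ are independent,

$$I(\omega_a{:}\mathcal S)+I(\omega_b{:}\mathcal S)\le I(\omega_a\omega_b{:}\mathcal S)\le N_a+N_b .$$

Adding the two versions of (S5) yields $2mD_k(\varepsilon)\le(1+u_1)(N_a+N_b)$. As $m=(1-o(1))\log M$, this proves (13).

For sufficiency, apply Result 1 to $k$ independent blocks, each with error $\varepsilon/k$. The joint fidelity is at least $(1-\varepsilon/k)^k\ge1-\varepsilon$, and the total photon number is $(2+o(1))k\log M$. This completes the proof of Result 4.
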